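# First-order phase transition for multi-colour rectangular polygonal Markov fields in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We study the $k$-colour polygonal Markov fields of Arak and Surgailis with two edge directions. These continuum relatives of the Potts model are exactly tractable at the consistency point $\beta=1$. We prove that they undergo a first-order phase transition at a slightly lower temperature. This holds for every $k\ge3$ when V-shaped nodes have small weight, and for every positive weight of these nodes when $k$ is large. We find the critical point and the latent heat to leading order. The transition is sharp: connectivities decay exponentially on the whole interval $[1,\beta_c)$, and there is long-range order for all $\beta>\beta_c$. The proof uses chessboard estimates to transfer properties of the consistent field to all lower temperatures.*

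## 1 Introduction

Polygonal Markov fields are random colourings of the plane with piecewise linear colour boundaries, introduced by Arak and Surgailis [1, 2, 3]. At one temperature, the consistency point, such a field is traced by a one-dimensional particle system, and its partition function and linear sections are explicit. Fields with two colours are viewed as continuum versions of the Ising model, and those with more colours as versions of the Potts model [20]. The basic test of these analogies is the nature of the phase transition.

For two colours, the two ends of the temperature range have been studied. At the consistency point, Schreiber proved exponential decay of edge correlations for rectangular fields [19] and represented the general higher-order correlations by polygonal webs [20]. At low temperature there is spontaneous magnetisation [16, 17] and a Wulff droplet [18]. The transition itself has been examined by simulation [16]. Much less is known for three or more colours, as noted in [15]. To our knowledge, neither the order nor the sharpness of the transition has been established for any of the Arak–Surgailis fields.

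The purpose of this paper is to settle both questions for multi-colour rectangular fields in which V-shaped nodes are rare. Theorem 1 describes the whole range from the consistency point to zero temperature. At a critical $\beta_c$ the edge length per unit area falls from nearly $2$ to nearly $0$. For $\beta<\beta_c$ the monochrome regions have exponential tails, uniformly up to $\beta_c$. For $\beta>\beta_c$ two arbitrarily distant points most likely lie in the same region.

The theorem includes $k=3$ and $k=4$. For these values the nearest-neighbour Potts model in the plane has a continuous transition [10], discontinuity setting in only for $k>4$ [9]. First-order transitions with three states are known for long-range interactions [4, 13] and for continuum Potts models of Kac type [7]. See [8] for recent results on point processes with saturated interactions. In our setting the dense phase is not close to a product measure or to a mean-field state. Its place is taken by the consistent field.

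The idea is the following. If V-shaped nodes are rare, the free energy of the consistent field exceeds that of a monochrome configuration by only a small amount $b$ per unit area. Hence lowering the temperature can raise the probability of a pattern by at most a factor $e^b$ per unit area. Reflection positivity makes this statement local. It then suffices to show that an interface between an empty region and a tessellated one is unlikely for the consistent field, and this can be read off its dynamics.

The general scheme is that of Kotecký and Shlosman [14]. We use chessboard estimates [11], obtained by multiple reflections as in [12], and our treatment of non-ergodic limit states is inspired by [5]. These tools need the edges to be parallel to the axes, and the isotropic case remains open.

Section 2 defines the fields and Section 3 gives their dynamic representation. The main result is stated in Section 4 and proved in Section 5. Section 6 contains the proof of a technical entropy lemma.

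## 2 Multi-colour polygonal Markov fields and their consistent regime

All rectangles below are closed and have sides parallel to the axes, and $|D|$ denotes area. Fix $k\ge3$. An *admissible configuration* $\sigma$ in a rectangle $D$ consists of a finite family $\gamma$ of horizontal and vertical segments in $D$, the *edges*, and a colouring of the components of $D\setminus\gamma$, the *faces*, with colours $1,\dots,k$. We require that

- no two edges are collinear and no edge runs along $\partial D$;
- each interior node is V-shaped, T-shaped or X-shaped, and each boundary node has degree one;
- the colours on the two sides of an edge are everywhere different.

Thus an edge is a maximal segment and may carry nodes in its interior. We write $N_V,N_T,N_X$ for the numbers of nodes of the three shapes and $N_E$ for the number of edges. The total length is $L=L_h+L_v$, split into its horizontal and vertical parts.

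For $\alpha\in(0,1]$ put
$$
\chi=\frac{1-\alpha}{k-1},\qquad \tau=\frac{1+(k-2)\alpha}{2(k-1)},\qquad \vartheta=\frac{\alpha+(k-2)\tau}{k-1},\qquad b=\frac{\alpha}{k-1}.
$$
Then
$$
\alpha+(k-1)\chi=1,\qquad 2\tau+(k-2)\chi=1,\qquad \tau\ge\max\Big\{\frac\alpha2,\frac1{2(k-1)}\Big\},\qquad \frac\tau2\le\vartheta\le1. \tag{1}
$$
The *rectangular field* in $D$ at inverse temperature $\beta$ has the law
$$
\mathbb P^\beta_D(d\sigma)=\frac1{Z_D(\beta)}\;\alpha^{N_V}\tau^{N_T}\chi^{N_X}e^{-\beta\vartheta L}\prod_{e\in\gamma}\frac{dl[e]}{k-1}. \tag{2}
$$
Here $0^0=1$, and $dl[e]$ is Lebesgue measure on the coordinate of the line through $e$. For each finite set of lines one sums over the admissible configurations that use exactly those lines.

At $\beta=1$ this is the $k$-colour consistent field of [2], parametrised as in [15] with $\alpha_V=\alpha$ and $\alpha_T=\tau$. The term *rectangular* is taken from [19]. The law (2) is invariant under reflections of $D$, exchange of the axes and permutations of the colours. Throughout the paper $\beta\ge1$.

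## 3 Dynamic representation for consistent fields

Let $D=I\times[0,h]$ and regard the height $y$ as time. The state at time $y$ is the *trace* $\xi_y$, the colouring of $I\times\{y\}$. Its discontinuities, which lie on vertical edges, are called *particles*. A particle has type $i|j$ if the colour is $i$ on its left and $j$ on its right.

The trace changes by *moves*, one for each horizontal edge. The edge is drawn from left to right. It carries an *upper colour* $c$, which differs from the old colour below it and replaces that colour. The rules are as follows.

**(M:Start)** A move starts

- at the left end of $I$, at rate $1/(k-1)$ for each possible $c$;
- in an element $dx$ between particles, at rate $b\,dx/(k-1)$ for each possible $c$ (a V-node, called a *birth*);
- at a particle $i|j$ with $c=i$, at rate $b$ (a V-node, called a *turn*);
- at a particle $i|j$, at rate $\tau/(k-1)$ for each $c\ne i,j$ (a T-node).

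**(M:Run)** Above colour $j$, the edge ends at rate $b$ per unit length (a V-node). Its upper colour changes to each $c'\ne c,j$ at rate $\tau/(k-1)$ per unit length (a T-node). These rates add up to $\vartheta$, and each such event creates a particle.

**(M:Meet)** Suppose the edge reaches a particle $j|j'$.

- If $c=j'$, then with probability $\alpha$ the edge ends and the particle is removed.
- If $c\ne j'$, then with probability $\tau$ the edge ends and the particle stays, and with probability $\tau$ the particle is removed and the edge goes on.
- In either case, for each $c'\ne c,j'$, with probability $\chi$ the edge crosses the particle and goes on with upper colour $c'$.

**(M:Stop)** The edge ends if it reaches the right end of $I$.

By (1) the probabilities in (M:Meet) add up to one. A trace with $N$ particles has total move rate $1+b|I|+\vartheta N$. The number of particles created in one move is dominated by one plus a Poisson variable of mean $|I|$, so there is no explosion.

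Let $\varrho_I$ be the law of the trace whose leftmost colour is uniform and which changes, at the points of a Poisson process of intensity one, to a uniformly chosen different colour. The next statement is a version of the representation in [2].

**Proposition 1.** *Started from $\varrho_I$, these dynamics produce a configuration of law $\mathbb P^1_D$, and $Z_D(1)=k\exp(|I|+h+b|D|)$.*

*Proof.* The initial trace contributes the factor $k^{-1}e^{-|I|}$, and $dx/(k-1)$ for each of its particles. The waiting times contribute $\exp(-h-b|D|-\vartheta L_v)$. A horizontal edge $e$ contributes $e^{-\vartheta|e|}dy/(k-1)$, the weights of its nodes, and $dx/(k-1)$ for each particle it creates. The product of these factors is (2). $\Box$

Consequently the restriction of $\mathbb P^1_D$ to a lower subrectangle is the field in that subrectangle. By symmetry the same holds for all subrectangles. We write $\mathbb P$ and $\mathbb E$ for this consistent family. By reflection symmetry $\varrho_I$ is stationary for the dynamics. Under $\mathbb P$ the births form a Poisson process of intensity $b$.

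The field at inverse temperature $\beta$ is obtained by a tilt:
$$
d\mathbb P^\beta_D=\frac{U_D\,d\mathbb P}{\mathbb E U_D},\qquad U_D=e^{-(\beta-1)\vartheta L}\le1,\qquad Z_D(\beta)=Z_D(1)\,\mathbb EU_D. \tag{3}
$$

We shall need the following property of the rates, which is in the spirit of Burke's theorem [6]. It holds for every trace, however atypical.

**Lemma 1.** *Fix a trace $\xi$.*

*(i) If $x$ is not a particle and $c\neq\xi(x)$, the moves passing $x$ with upper colour $c$ have total rate $1/(k-1)$. In particular the moves passing $x$ have total rate one.*

*(ii) Given $m$ particles, the moves removing at least one of them have total rate at least $m\vartheta/2$.*

*(iii) If $(x',x)$ contains $n$ particles, the moves covering $[x',x]$ have total rate at most $(1-\tau/2)^{\lfloor n/2\rfloor}$.*

*Proof.* (i) Call the rate in question $u_c(x)$. The claim holds at the left end of $I$. Above colour $j$ we have
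$$
u_c'=-\vartheta u_c+\frac b{k-1}+\frac\tau{k-1}\sum_{c'\ne c,j}u_{c'},
$$
and the constant $1/(k-1)$ solves this system. Suppose the claim holds just to the left of a particle $j|j'$. Just to its right, turns and crossings give $u_j=b+\chi$. For $c\ne j,j'$, starts, removals and crossings give $u_c=(2\tau+(k-2)\chi)/(k-1)$. By (1) both values equal $1/(k-1)$.

(ii) By (i), each particle is removed in (M:Meet) at rate $(\alpha+(k-2)\tau)/(k-1)=\vartheta$. At every meeting, the probability of a removal equals the probability that the edge ends. An edge ends only once, so after any given stage of a move the expected number of further removals is at most one. A move that removes one of the given particles therefore removes at most two of them on average.

(iii) By (i) it suffices to show that an edge reaching a particle $j|j'$ ends, no later than at the next particle, with probability at least $\tau/2$. If $c\ne j'$, it ends at once with probability $\tau$. If $c=j'$, it either ends or crosses with a uniform new upper colour. In the latter case the colour is still uniform if the edge reaches the next particle, by symmetry. The edge then ends there with probability $\vartheta\ge\tau/2$. $\Box$

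By (i) and symmetry, $\mathbb EL=2|D|$.

The next lemma shows what survives of Lemma 1 under a change of measure with small entropy. Let $D^\gamma$ be the set of points of $D$ within distance one of $\gamma\cup\partial D$. Let $G_{r,n}$ be the set of $(x,y)\in D$ for which the segment $[x-r,x]\times\{y\}$ lies in $D$ and is crossed by at least $n$ edges.

**Lemma 2.** *Let $\tau\ge\tau_0>0$, and let $D$ have sides at least one. Let $Q$ be a probability measure with bounded density with respect to $\mathbb P^1_D$ and relative entropy $H$.*

*(i) With a constant $C=C(\tau_0)$,*
$$
E_QL\le C\big(H+b|D|+E_Q|D^\gamma|\big),\qquad E_Q(L+2N_E)\le C(H+|D|).
$$

*(ii) For $r>0$, $n\ge1$ and $\kappa\in(0,1)$,*
$$
E_QL_h\ge(1-\kappa)\big(1-(1-\tau/2)^{\lfloor n/2\rfloor}\big)E_Q|G_{r,n}|-rH/\kappa,
$$
*and likewise with the axes exchanged.*

*(iii) If $Q$ is invariant under the reflection $y\mapsto h-y$, then for all $s,t>0$,*
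$$
H\ge(1-e^{-s})\,b|D|-\frac st\big(H+e^tb\,E_QL\big).
$$

The proof is given in Section 6.

## 4 First-order phase transition

Below, $\Lambda$ is a square whose side tends to infinity. We show in Section 5 that the pressure
$$
p(\beta)=\lim_\Lambda|\Lambda|^{-1}\log Z_\Lambda(\beta),\qquad\beta\ge1,
$$
exists and is convex. Where it is differentiable, $-p'(\beta)/\vartheta$ is the edge length per unit area.

For $x\in\mathbb R^2$, let $|x|$ be the maximum norm. Choose $u$ uniformly among the points with $u,u+x\in\Lambda$, independently of the field, and put
$$
\varphi^\beta_\Lambda(x)=\mathbb P^\beta_\Lambda(u\text{ and }u+x\text{ lie in the same face}),\qquad
\psi^\beta_\Lambda(x)=\mathbb P^\beta_\Lambda\big(\sigma(u)=\sigma(u+x)\big)-\frac1k .
$$

**Theorem 1.** *For every $\tau_0>0$ and $\varepsilon\in(0,1/4)$ there are $b_0>0$, $R\ge1$ and $k_0$ with the following property. Whenever $k\ge3$ and $\alpha\in(0,1]$ satisfy $\tau\ge\tau_0$ and $b\le b_0$, there is $\beta_c>1$ such that:*

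*(a) (Location.)*
$$
(1-\varepsilon)\frac b{2\vartheta}\le\beta_c-1\le(1+\varepsilon)\frac b{2\vartheta}.
$$

*(b) (Latent heat.) The pressure is not differentiable at $\beta_c$, and*
$$
-p'(\beta_c-)\ge2\vartheta(1-\varepsilon),\qquad -p'(\beta_c+)\le2\vartheta\varepsilon .
$$

*(c) (Long-range order.) If $\beta>\beta_c$, then $\liminf_\Lambda\varphi^\beta_\Lambda(x)\ge1-\varepsilon$ for all $x$.*

*(d) (Exponential decay.) If $1\le\beta<\beta_c$, then $\limsup_\Lambda\varphi^\beta_\Lambda(x)\le8e^{-|x|/R}$ for all $x$. If moreover $k\ge k_0$, then $\limsup_\Lambda|\psi^\beta_\Lambda(x)|\le8k\,e^{-|x|/R}$.*

Since $\psi\ge\varphi-1/k$, part (c) gives long-range order of the colours. Parts (c) and (d) determine $\beta_c$ uniquely, so it does not depend on $\varepsilon$. The lower bounds on $\tau$ in (1) give two regimes in which the theorem applies.

**Corollary 1.** *(i) For each fixed $k\ge3$ and all sufficiently small $\alpha$, the transition is of first order, and*
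$$
\beta_c=1+(1+o(1))\frac{k-1}{k-2}\,\alpha\qquad(\alpha\to0).
$$

*(ii) For each fixed $\alpha\in(0,1]$ and all sufficiently large $k$, the transition is of first order, the colour correlations decay exponentially for all $\beta\in[1,\beta_c)$, and*
$$
\beta_c=1+\frac{1+o(1)}k\qquad(k\to\infty).
$$

**Remark 1.** The theorem makes no claim about $\beta<1$ or about two colours, for which the simulations in [16] suggest a continuous transition. For small $k$, part (d) gives decay of connectivities but not of colour correlations.

## 5 Proof of Theorem 1

We fix $\tau_0$ and $\varepsilon$. Auxiliary constants will be chosen in the order
$$
s,\ t,\ n_0,\ \eta,\ \delta,\ R,\ k_0,\ b_0,
$$
each depending only on $\tau_0$, $\varepsilon$ and those before it. None of them depends on $\beta$.

**Transfer operators and the pressure.** For a bounded function $G\ge0$ of the configuration in $I\times[0,h]$, put
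$$
T_Gf(\xi)=\mathbb E\big[G\,f(\xi_h)\mid\xi_0=\xi\big].
$$
This is a bounded, positivity preserving operator on $L^2(\varrho_I)$. By the Markov property, stacking rectangles corresponds to multiplying operators. By reflection symmetry, $T_G^*$ is the operator of the mirror image of $G$. This is the step that fails for oblique edges, whose directions are changed by the reflection.

The operators $T_U$ form a self-adjoint semigroup in $h$. By the Cauchy–Schwarz inequality, $h\mapsto\log\mathbb EU_{I\times[0,h]}=\log\langle1,T_U1\rangle$ is convex, and it vanishes at $h=0$. So $|D|^{-1}\log\mathbb EU_D$ is non-decreasing in the height of $D$, and by symmetry also in its width. Hence
$$
q(\beta):=\lim_\Lambda|\Lambda|^{-1}\log\mathbb EU_\Lambda=\sup_D|D|^{-1}\log\mathbb EU_D \tag{4}
$$
exists. It is convex in $\beta$, and $p=b+q$ by (3) and Proposition 1. The monochrome configurations give $Z_D(\beta)\ge k$. This bound and Jensen's inequality yield
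$$
q(\beta)\ge-b,\qquad q(\beta)\ge-2\vartheta(\beta-1). \tag{5}
$$

**Chessboard estimate.** Cover the plane by a grid of square *tiles* of side $d$. Let $F\ge0$ be a bounded function of the configuration in one tile. Write $F^S$ for its copy in the tile $S$, obtained by successive reflections in the sides of tiles. Define
$$
z_\beta(F)=\sup_D\ \mathbb E\Big[U_D\prod_{S\subset D}F^S\Big]^{1/4mn},\qquad \zeta(F)=e^{-q(\beta)d^2}z_\beta(F),
$$
where $D$ ranges over rectangles of $2m\times2n$ tiles. Events are identified with their indicators. By (3) and (5),
$$
\zeta(F)\le e^{bd^2}z_1(F). \tag{6}
$$

**Lemma 3.** *The functional $z_\beta$ is subadditive. If a tile event $A$ is invariant under reflections, then uniformly over sets $\mathcal S$ of tiles contained in $\Lambda$,*
$$
\mathbb P^\beta_\Lambda(A\text{ occurs in every tile of }\mathcal S)\le e^{o(|\Lambda|)}\zeta(A)^{|\mathcal S|}. \tag{7}
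$$

*Proof.* We first note that every operator $T=T_G$ satisfies
$$
\|T\|^2=\sup_n\langle1,(TT^*)^n1\rangle^{1/n}. \tag{8}
$$
The inequality $\ge$ is clear. For a bounded unit vector $f$, Jensen's inequality and positivity give
$$
\langle f,TT^*f\rangle^n\le\langle f,(TT^*)^nf\rangle\le\|f\|_\infty^2\langle1,(TT^*)^n1\rangle .
$$
Such vectors are dense in the unit sphere, so (8) follows.

Now let $D$ be a rectangle made of tiles, each carrying a function $F_S$. We claim that
$$
\mathbb E\Big[U_D\prod_SF_S\Big]\le\prod_Sz_\beta(F_S). \tag{9}
$$
The left side is $\langle1,T_1T_2\cdots1\rangle\le\prod_j\|T_j\|$, where $T_j$ is the operator of the $j$-th row. The quantity $\langle1,(T_jT_j^*)^n1\rangle$ is an expectation over $2n$ alternately reflected copies of that row. Bound it in the same way by the product of the norms of its column operators. By (8), the column generated by $F_S$ has norm at most $z_\beta(F_S)^{2n}$. Applying (8) to $T_j$ proves (9).

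Subadditivity follows by expanding $\prod_S(F+F')^S$ and applying (9) to each term. For (7), let $\Lambda'$ be the union of the tiles contained in $\Lambda$. Since $U_\Lambda\le U_{\Lambda'}$ and $z_\beta(1)\le e^{qd^2}$, the probability is at most $\zeta(A)^{|\mathcal S|}e^{q|\Lambda'|}/\mathbb EU_\Lambda$. The last ratio is $e^{o(|\Lambda|)}$ by (4). $\Box$

We shall also use the following *averaging principle*. Suppose that events indexed by $N$ tiles satisfy a bound of the form (7) with some constant $\zeta$, and let $Y$ be the number of them that occur. Expanding the exponential gives $E\,e^Y\le e^{o(|\Lambda|)}(1+(e-1)\zeta)^N$. By Jensen's inequality,
$$
E\,Y/N\le2\zeta+o(1). \tag{10}
$$

**Good and bad blocks.** The tiles of side $R$ are called *blocks*. A block is *empty* if no edge meets it. It is *bad* if one of the following holds, and *good* otherwise.

- **(B1)** It contains a V-node.
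- **(B2)** More than $R^3$ edges meet it.
- **(B3)** At most $R^3$ edges meet it, and one of them joins two opposite sides.
- **(B4)** $k\ge k_0$, the block is non-empty, (B1)–(B3) fail, and colour $1$ or $2$ occurs in it.

Empty blocks are good. We ignore the null event that an edge lies on the boundary of a block.

**Lemma 4.** *Consider blocks in which (B1)–(B3) fail.*

*(i) If two of them share a side, they are both empty or both non-empty.*

*(ii) If a rectangle $S$ consists of at least $2\times2$ such blocks, all non-empty, then each component of $S\setminus\gamma$ is a rectangle with sides shorter than $2R$.*

*Proof.* (i) Suppose that $B$ is empty and that its right neighbour $B'$ is not. Some vertical edge meets $B'$, since otherwise a horizontal edge would join its two vertical sides. The leftmost such edge has an end inside $B'$, and this end is a T-node. The horizontal edge through that node continues to the left. It meets no further vertical edge in $B'$, so it enters $B$, a contradiction.

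(ii) There are no V-nodes, so each component is locally convex. It is therefore convex, and hence a rectangle. A side that does not run along $\partial S$ lies in a single edge. Such a side is shorter than $2R$, because otherwise it would join opposite sides of a block. The component has at least one such side, say a vertical one. Its height is then less than that of $S$. So one of its horizontal sides does not run along $\partial S$ either, and its width is also less than $2R$. $\Box$

Call a block *dense* if it is non-empty and the $5\times5$ square of blocks centred at it consists of good blocks. By Lemma 4,
$$
\text{every face meeting a dense block is a rectangle with sides shorter than }2R. \tag{11}
$$

**Lemma 5.** *For every $\delta>0$ one can choose $R$, then $k_0$ and $b_0$, so that $\zeta(\mathrm{bad})\le\delta$ for all $\beta\ge1$.*

*Proof.* By (6) and subadditivity it suffices to bound $z_1$ for each of the four events. Let $D$ consist of $N=4mn$ blocks.

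(B1) Split the event according to the four orientations of the V-node. After reflections, each orientation forces a birth in $N/4$ prescribed blocks. Births are Poisson with intensity $b$, so $z_1\le4(bR^2)^{1/4}$.

(B2) Let $Q$ be $\mathbb P$ conditioned on (B2) holding in all blocks of $D$. The conditioning event has probability $e^{-H}$. An edge $e$ meets at most $|e|/R+2$ blocks, so Lemma 2(i) gives
$$
NR^3\le E_Q(L+2N_E)\le C(H+NR^2).
$$
Hence $z_1\le\exp(R^2-R^3/C)$.

(B3) By symmetry consider vertical edges. Condition on the configuration below a row of $2m$ blocks. The event requires that the bottom side of each block carry at most $R^3$ particles, one of which survives for time $R$. By Lemma 1(ii), any $2m$ given particles all survive with probability at most $e^{-m\vartheta R}$. Summing over the choices and proceeding row by row, we get $z_1\le2R^3e^{-\tau_0R/4}$ for the two directions together.

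(B4) If this event holds in all blocks, then by Lemma 4(ii) all faces in $D$ are rectangles with sides shorter than $2R$. Each block meets at most $(R^3+1)^2\le4R^6$ faces. Each face meets at most nine blocks, so it has at most $36R^6$ neighbours.

Given $\gamma$, the colouring is uniform among the admissible ones. So, given $\gamma$ and the colours of all other faces, a face has colour $1$ or $2$ with probability at most $2/(k-36R^6)$. Take at least $N/9$ blocks no two of which meet a common face, and choose a face of colour $1$ or $2$ in each. Summing over the choices gives, for large $k_0$,
$$
z_1\le\Big(\frac{8R^6}{k_0-36R^6}\Big)^{1/9}.
$$

The bounds for (B2) and (B3) are small for large $R$. The bound for (B4) is then small for large $k_0$. For small $b_0$ the bound for (B1) is small and $e^{bR^2}\le2$. $\Box$

**The sea.** Label each block of $\Lambda$ as bad, empty, or good and non-empty. Label the remaining blocks of the plane as empty. A *limit state* $\mu$ is a subsequential weak limit of the law of the labels under $\mathbb P^\beta_\Lambda$, seen from a uniformly chosen block of $\Lambda$. Limit states exist by compactness, and they are translation invariant laws on labellings of $\mathbb Z^2$.

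A block is *defective* if its $5\times5$ neighbourhood contains a bad block. Two blocks are *$*$-adjacent* if they share a side or a corner. A *cluster* is a $*$-connected component of the defective blocks. The *fill* of a finite cluster $K$ is $K$ together with the finite side-connected components of its complement. It has at most $|K|^2$ blocks.

We use two standard facts about planar contours. First, two fills are either nested, or disjoint and not $*$-adjacent. Second, if all clusters are finite and each block lies in finitely many fills, then the blocks lying in no fill form a side-connected set. We call this set the *sea*.

**Lemma 6.** *Let $\eta>0$ and let $\delta$ be small enough. In every limit state all clusters are almost surely finite, and*
$$
\mu\big(0\text{ lies in the fill of a cluster of size at least }m\big)\le e^{-m},\qquad m\ge1. \tag{12}
$$
*Almost surely the sea has density at least $1-\eta/2$, and its blocks are either all empty or all dense.*

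*Proof.* Any set $\mathcal S$ of blocks contains at least $|\mathcal S|/25$ blocks with disjoint $5\times5$ neighbourhoods. By (7) and Lemma 5, all blocks of $\mathcal S$ are defective with probability at most $e^{o(|\Lambda|)}\delta_1^{|\mathcal S|}$, where $\delta_1=(25\delta)^{1/25}$.

Let $g\ge0$ be a function on finite $*$-connected sets. Expanding the product of the factors $1+(e^{g(K)}-1)$ over clusters gives
$$
\log\mathbb E^\beta_\Lambda\exp\sum_{K\text{ cluster}}g(K)\le o(|\Lambda|)+\sum_K\big(e^{g(K)}-1\big)\delta_1^{|K|}. \tag{13}
$$
The last sum runs over $*$-connected sets of blocks within two blocks of $\Lambda$. At most $22^j$ such sets of size $j$ contain a given block. Put $\delta_2=22e\,\delta_1$.

Take $g(K)=|K|\mathbf 1\{|K|\ge m\}$ and use Jensen's inequality. The cluster $K_0$ of the origin then satisfies
$$
\mu(|K_0|\ge m)\le\sum_{j\ge m}\delta_2^j .
$$
By translation invariance, the left side of (12) is at most $E_\mu[|K_0|;|K_0|\ge m]$. This is at most $e^{-m}$ when $\delta$ is small. In particular the sea is well defined. Lemma 4(i) gives the dichotomy.

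It remains to bound the density almost surely, and not only in the mean. An *$\ell$-box* is a square of $\ell\times\ell$ blocks. For such a box, let $X$ be the sum of $|K|^2$ over the clusters with $|K|\le\ell$ whose lexicographically first block lies in the box.

Given $J$ disjoint boxes, apply (13) with $g(K)=|K|^2/\ell$ for the sets of this kind and $g(K)=0$ otherwise. Since $e^{g(K)}-1\le|K|^2e^{|K|}/\ell$, the sum in (13) is at most
$$
J\ell\sum_jj^2\delta_2^j\le J\ell\eta/4
$$
for small $\delta$. By Markov's inequality, $X>\eta\ell^2/2$ holds in all $J$ boxes with probability at most $e^{o(|\Lambda|)}e^{-J\eta\ell/4}$. Applying (10) to each of the $\ell^2$ grids of boxes gives
$$
\mu(X>\eta\ell^2/2)\le2e^{-\eta\ell/4}.
$$

Under $\mu$, the ergodic theorem shows that $X/\ell^2$ converges in $L^1$ to the spatial density of $\sum_K|K|^2$. This density is therefore at most $\eta/2$ almost surely, and it dominates the density of the union of the fills. $\Box$

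**Hot and cold temperatures.** Call $\beta$ *cold* if in some limit state the sea is empty with positive probability. Call it *hot* if in some limit state the sea is dense with positive probability. By Lemma 6, every $\beta\ge1$ is hot or cold, and possibly both.

**Lemma 7.** *The constants can be chosen so that, for each $\beta\ge1$, the following holds.*

*(i) If $\beta$ is cold, then $q$ has at $\beta$ a subgradient $-\vartheta\rho$ with $\rho\le\varepsilon$, and $\beta-1\ge(1-\varepsilon/2)\,b/(2\vartheta)$.*

*(ii) If $\beta$ is hot, then $q$ has at $\beta$ a subgradient $-\vartheta\rho$ with $\rho\ge2-\varepsilon$, and $\beta-1\le(1+\varepsilon)\,b/(2\vartheta)$.*

*Proof.* In case (i), let $A_\ell$ be the event that at least a fraction $1-\eta$ of the blocks of an $\ell$-box are empty. In case (ii), let it be the event that at least this fraction are good and non-empty. By Lemma 6 there are a limit state $\mu$ and $c\in(0,1)$ with $\mu(A_\ell)\ge4c$ for all large $\ell$.

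Apply (7) and (10) with $\ell$-boxes as tiles. This gives $\zeta(A_\ell)\ge2c$. Hence there is a rectangle $D=D_\ell$ of $2m\times2n$ boxes for which the event $A$, that $A_\ell$ holds in all these boxes, satisfies
$$
c^{4mn}e^{q|D|}\le\mathbb E[U_D\mathbf 1_A]\le e^{q|D|}.
$$
The upper bound is (4). Note that $4mn=|D|/(\ell R)^2=o(|D|)$ as $\ell\to\infty$.

Let $Q$ have density proportional to $U_D\mathbf 1_A$ with respect to $\mathbb P$. It is invariant under the reflections of $D$, and its relative entropy satisfies
$$
H+(\beta-1)\vartheta E_QL=-\log\mathbb E[U_D\mathbf 1_A].
$$
So $H/|D|$ is bounded, and by Lemma 2(i) so is $E_QL/|D|$. Pass to a subsequence along which they converge to $\bar H$ and $\rho$. Then, by (5),
$$
\bar H+(\beta-1)\vartheta\rho=-q(\beta)\le b. \tag{14}
$$
For any $\beta'\ge1$, (4) and Jensen's inequality give $q(\beta')|D|\ge-H-(\beta'-1)\vartheta E_QL$. In the limit,
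$$
q(\beta')\ge q(\beta)-(\beta'-\beta)\vartheta\rho,
$$
so $-\vartheta\rho$ is a subgradient.

(i) Choose $s$ and then $t$ with $e^{-s}+2s/t\le\varepsilon/2$. On $A$ we have $|D^\gamma|\le(9\eta+o(1))|D|$. Lemma 2(i) and (14) give $\rho\le C(2b+9\eta)$. For small $\eta$ and $b_0$ this is at most $\min\{\varepsilon,e^{-t}\}$. Lemma 2(iii) and $\bar H\le b$ now give
$$
\bar H\ge(1-e^{-s}-2s/t)\,b\ge(1-\varepsilon/2)\,b.
$$
By (5) and (14), $2\vartheta(\beta-1)\ge-q(\beta)\ge\bar H$, which proves (i).

(ii) Choose $n_0$ with $(1-\tau_0/2)^{\lfloor n_0/2\rfloor}\le\varepsilon/8$. Put $r=2R(n_0+1)$ and $\kappa=\varepsilon/8$. Consider a point such that all blocks within distance $2n_0+4$ of its block lie in $D$ and are good and non-empty. By (11) this point belongs to $G_{r,n_0}$. So on $A$,
$$
|G_{r,n_0}|\ge\big(1-(4n_0+9)^2\eta-o(1)\big)|D|.
$$
Take $\eta\le\varepsilon/(8(4n_0+9)^2)$ and $b_0\le\kappa\varepsilon/(8r)$. Lemma 2(ii), applied in both directions, gives
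$$
\rho\ge2\big((1-\varepsilon/8)^3-\varepsilon/8\big)\ge2-\varepsilon.
$$
Finally (14) yields $\beta-1\le b/(\vartheta(2-\varepsilon))\le(1+\varepsilon)\,b/(2\vartheta)$. $\Box$

**Completing the proof of Theorem 1.** Subgradients of a convex function are non-decreasing. By Lemma 7, a cold value of $\beta$ therefore cannot lie strictly below a hot one.

Let $\beta_c$ be the supremum of the hot values. It is finite by Lemma 7(ii). All $\beta<1+(1-\varepsilon/2)b/(2\vartheta)$ are hot by Lemma 7(i). This proves (a). Every $\beta\in[1,\beta_c)$ is hot and not cold, and every $\beta>\beta_c$ is cold and not hot. Letting $\beta$ tend to $\beta_c$ from either side in Lemma 7 proves (b).

Let $\beta>\beta_c$. In every limit state the sea is almost surely empty. Two given blocks both lie in the sea with probability at least $1-\eta\ge1-\varepsilon$, and they are then joined by a finite side-connected path of empty blocks. The existence of such a path is an open event in the product topology, and it places the two blocks in one face. This proves (c).

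Let $1\le\beta<\beta_c$. In every limit state the sea is almost surely dense. Put $m=\lfloor|x|/R\rfloor$. Let $E_m$ be the local event that a $*$-path of non-dense blocks leads from the origin to distance $m$. Such a path avoids the sea, so it lies in the fill of one cluster, of size at least $m+1$. By (12),
$$
\mu(E_m)\le e^{-m-1}\le e^{-|x|/R}.
$$
If $|x|\ge2R$ and $u,u+x$ lie in one face, then by (11) this face meets no dense block. So $E_m$ occurs around the block of $u$. For $|x|<2R$ the asserted bound exceeds one. This proves the first part of (d).

Finally let $k\ge k_0$. For fixed $u$, write $P_{ij}$ for the probability that $\sigma(u)=i$ and $\sigma(u+x)=j$. By colour symmetry,
$$
\mathbb P^\beta_\Lambda\big(\sigma(u)=\sigma(u+x)\big)-\frac1k=(k-1)(P_{11}-P_{12}).
$$
Consider the Kempe chain of $u+x$, that is, the maximal connected family of adjacent faces with colours in $\{1,2\}$ that contains $u+x$. Exchanging the two colours on it preserves (2). Hence $|P_{11}-P_{12}|$ is at most the probability that this chain also contains $u$. By (B4) the chain meets no dense block, so $E_m$ occurs again. This proves the second part of (d). $\Box$

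## 6 Proof of Lemma 2

Let $\mathcal K(\xi,\cdot)$ be the rate kernel of the moves. Let $f$ be a predictable function of a move, with values in $[0,M]$. Write $A$ for the sum of $f$ over all moves and $\hat A=\iint f\,d\mathcal K\,dy$ for its compensator.

For real $s$, the variable $\exp\big(sA-\iint(e^{sf}-1)\,d\mathcal K\,dy\big)$ is the final value of the usual exponential supermartingale, so its $\mathbb P$-mean is at most one. The entropy inequality $E_QY\le H+\log\mathbb Ee^Y$ gives
$$
sE_QA\le H+E_Q\iint(e^{sf}-1)\,d\mathcal K\,dy. \tag{15}
$$
All the expectations are finite, because $Q$ has bounded density and $\mathbb E(L+N_E)<\infty$. Take $s=\pm\kappa/M$ with $\kappa\in(0,1)$, and use $e^v-1\le v+v^2$ for $|v|\le1$. This gives
$$
|E_QA-E_Q\hat A|\le\kappa E_Q\hat A+MH/\kappa. \tag{16}
$$
By symmetry of $\mathbb P$, all this also holds with the axes exchanged.

Let $L_h^{(r)}$ be the sum of $\min\{|e|,r\}$ over the horizontal edges, and define $L_v^{(r)}$ likewise. The compensator of $L_h^{(r)}$ is $\int_Dw_r(x,y)\,dx\,dy$. Here $w_r(x,y)$ is the total rate at time $y$ of the moves that pass $x$ and start within distance $r$ of it.

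**Proof of (ii).** By Lemma 1(i) and (iii), $w_r\ge1-(1-\tau/2)^{\lfloor n/2\rfloor}$ on $G_{r,n}$. Since $L_h\ge L_h^{(r)}$, the claim follows from (16) with $M=r$.

**Proof of (i).** We have $w_1\le1$ everywhere. Outside $D^\gamma$ we have $w_1\le b$, because there the move must start with a birth. By (16) with $\kappa=1/2$,
$$
E_QL_h^{(1)}\le\tfrac32\big(E_Q|D^\gamma|+b|D|\big)+2H, \tag{17}
$$
and the same bound holds for $L_v^{(1)}$.

Call a particle *old* if it has been present for time at least one. The integral over $y$ of the number of old particles equals $L_v-L_v^{(1)}$. Let $A$ count the moves that remove at least one old particle. Then $A\le L_v^{(1)}$, while Lemma 1(ii) gives $\hat A\ge\frac\vartheta2(L_v-L_v^{(1)})$. By (16),
$$
\frac\vartheta2\,E_Q\big(L_v-L_v^{(1)}\big)\le2E_QL_v^{(1)}+4H.
$$
Together with (17), the same bound for horizontal edges and $\vartheta\ge\tau_0/2$, this proves the first inequality.

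The number of horizontal edges has compensator $h+b|D|+\vartheta L_v\le2|D|+L_v$. The second inequality now follows from (16), the first inequality and symmetry.

**Proof of (iii).** The edges at a birth point up and to the right. Those at a turn point down and to the right. So the reflection $y\mapsto h-y$ exchanges births and turns, and their numbers have the same $Q$-mean $\nu$. The two compensators are $b|D|$ and $bL_v$. Applying (15) to births with parameter $-s$, and to turns with parameter $t$, we obtain
$$
-s\nu\le H-(1-e^{-s})\,b|D|,\qquad t\nu\le H+e^tb\,E_QL.
$$
Eliminating $\nu$ proves the claim. $\Box$
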